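\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[An evolution equation and mirror symmetry]{An evolution equation and mirror symmetry for projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barannikov's theorem that oscillating integrals on the mirror of $\CP^n$ compute all rational Gromov--Witten invariants of $\CP^n$. The unfolding of the mirror potential is a function of the potential itself. The integrals therefore obey one linear evolution equation, and a fundamental solution of the quantum connection removes its pole in $\hbar$. No reconstruction theorem is used, and no Frobenius structure has to be built on the mirror side.
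\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Barannikov showed in \cite[Theorem 5.7]{B} that the full quantum cohomology of $\CP^n$ can be read from the periods of a variation of semi-infinite Hodge structure. This paper gives a direct proof of his result, which is Theorem \ref{th:main} below. From Gromov--Witten theory we need only associativity, the dimension constraint and the small quantum ring.

Fix $n\ge1$. The mirror partner of $\CP^n$, proposed in \cite{G1,EHX}, is
\[
X=\{x_0\cdots x_n=1\}\subset\C^{n+1},\qquad f=x_0+\dots+x_n,\qquad
\omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
The genus zero potential of $\CP^n$ is the power series
\begin{equation}\label{pot}
\cF(y)=\frac16\sum_{i+j+k=n}y_iy_jy_k+\sum_{d\ge1}\ \sum_{m_2,\dots,m_n}N(d;m_2,\dots,m_n)
\frac{y_2^{m_2}\cdots y_n^{m_n}}{m_2!\cdots m_n!}\,e^{dy_1}
\end{equation}
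in $y_0,\dots,y_n$, where $N(d;m_2,\dots,m_n)$ counts rational curves of degree $d$ meeting $m_a$ general linear subspaces of codimension $a$. As in \cite{B}, we unfold $f$ to
\begin{equation}\label{hatF}
\hF=g(f),\qquad g(s)=s+\sum_{m=0}^nt_ms^m .
\end{equation}
Among the integrals $\int e^{\hF/\hbar}(a_0+\hbar a_1+\dots)\,\omega$, a normalization at $\hbar=\infty$ selects one, denoted $\Psi$. The next term of its expansion at $\hbar=\infty$ defines coordinates $y_k(t)$. The formula to be proved is
\begin{equation}\label{main}
\hbar\,\frac{\partial^2\Psi}{\partial y_i\partial y_j}
=\sum_{k=0}^n\frac{\partial^3\cF}{\partial y_i\partial y_j\partial y_{n-k}}\,\frac{\partial\Psi}{\partial y_k}.
\end{equation}

The proof rests on the fact that \eqref{hatF} is only a change of coordinate on the target of $f$. The radial derivative $\delta\hF=\sum t_m\partial\hF/\partial t_m$ is therefore a function $r(\hF)$ of $\hF$. Multiplying an integrand by $\hF$ amounts to applying $\theta=\partial/\partial(\hbar^{-1})$ to the integral. So all the integrals $\sigma=\int e^{\hF/\hbar}a\,\omega$, $a\in\cO(X)$, satisfy
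\[
\hbar\,\delta\sigma=r(\theta)\,\sigma .
\]
In the quantum connection, $\hbar\delta$ and $\theta$ act modulo $\hbar$ as quantum multiplication by $\delta y$ and by the Euler field $E$. We \emph{define} the mirror map by $\delta y=r(E)$. The leading terms of the two sides then cancel, the equation has no pole at $\hbar=0$, and the theorem follows. This argument is \S\ref{s:evol}. Sections \ref{s:int} and \ref{s:qc} give the definitions and three standard lemmas, with proofs.

Let us compare this with the known proofs. In \cite{B} one constructs a Frobenius structure on the base of \eqref{hatF}, computes its metric and Euler field, shows by a monodromy argument that only integral powers of $e^{y_1}$ occur, and applies the reconstruction theorem of \cite{KM}. The last steps can be replaced by Dubrovin's classification of semisimple Frobenius manifolds \cite{D,DS1,DS2}, or by the uniqueness of universal unfoldings of connections \cite{HM,RS,HLYZZ}. A second route starts from the mirror theorem for the small descendant $J$-function and generates the big one from it \cite{I1,CK,G3}. A third \cite{I3} uses shift operators in equivariant Gromov--Witten theory. Several of these methods reach far beyond $\CP^n$. The proof below uses none of these tools. In particular it needs no pairing on the mirror side, no descendants and no localization. The freeness of the deformed module of oscillating integrals is part of its conclusion.

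The mechanism of \S\ref{s:evol} has close precedents. An operator which preserves the semi-infinite subspaces generates, after division by $\hbar$, a flow along their family. This principle is used in \cite{CG,G3} for derivatives in the Novikov variables, and in Givental's proof of the genus zero Virasoro constraints \cite{G2} for the derivative in $\hbar$. Closest to our argument is Iritani's \cite{I3}, where the mirror map and the mirror isomorphism are characterized by differential equations of the same shape as \eqref{mirror} and \eqref{regular}, with shift operators in place of $r(\theta)$. What we add is the observation that for the unfolding \eqref{hatF} the operator $\theta$ alone suffices. On the Gromov--Witten side this operator comes from the grading.

\section{Oscillating integrals associated with $(X,\hF)$.}\label{s:int}

This section recalls the objects which enter the theorem and writes them in a convenient frame.

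We use the classical facts about oscillating integrals of the undeformed function $f$; see \cite{P} and \cite[\S3]{I2}. The groups $H_n(X,\re f/\hbar\to-\infty;\C)$ form a local system over $\hbar\in\C^*$, whose multivalued flat sections we call \emph{cycles}. For a cycle $\Delta$ and a regular function $a\in\cO(X)$, the integral
\[
\langle a\rangle_\Delta=\int_\Delta e^{f/\hbar}a\,\omega
\]
converges, may be differentiated under the integral sign, and obeys Stokes' formula. The critical points of $f$ are $(\zeta,\dots,\zeta)$ with $\zeta^{n+1}=1$. Their Lefschetz thimbles $\Delta_\zeta^+$, taken at a generic value $\hbar_0$, form a basis of cycles. As $\hbar\to0$ along a ray with $\re(\hbar/\hbar_0)>0$,
\begin{equation}\label{saddle}
\langle a\rangle_{\Delta^+_\zeta}=c_\zeta\,\hbar^{n/2}e^{(n+1)\zeta/\hbar}\bigl(a(\zeta,\dots,\zeta)+O(\hbar)\bigr),\qquad c_\zeta\ne0 .
\end{equation}

Put $\theta=\partial/\partial(\hbar^{-1})=-\hbar^2\partial/\partial\hbar$ and $e_k=x_0\cdots x_{k-1}$, so that $e_0=e_{n+1}=1$. This choice of monomials and the next lemma come from \cite[\S3]{DS2}.

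\begin{lem}\label{l:parts}
Each $\langle a\rangle_\Delta$ is a $\C[\hbar]$-linear combination of $\langle e_0\rangle_\Delta,\dots,\langle e_n\rangle_\Delta$, with coefficients independent of $\Delta$. The functions $z_k=\langle e_k\rangle_\Delta$ satisfy
\begin{equation}\label{ode}
\theta z_k=(n+1)z_{k+1}-k\hbar z_k\quad(0\le k\le n),\qquad z_{n+1}=z_0 .
\end{equation}
\end{lem}

\begin{proof}
The ring $\cO(X)$ is spanned by the monomials $x^b$ with nonnegative exponents. The vector field $x_i\partial/\partial x_i-x_j\partial/\partial x_j$ is tangent to $X$ and preserves $\omega$, so Stokes' formula gives
\[
\langle x_ix^b\rangle_\Delta=\langle x_jx^b\rangle_\Delta+\hbar(b_j-b_i)\langle x^b\rangle_\Delta .
\]
Thus, modulo $\hbar$ times monomials of lower degree, a monomial of degree $q(n+1)+k$, $0\le k\le n$, can be replaced by any other of that degree, in particular by $(x_0\cdots x_n)^qe_k=e_k$. Induction on the degree proves the first claim. For the second, take $x^b=e_k$ and $j=k$, sum over $i$, and use $\theta\langle a\rangle_\Delta=\langle fa\rangle_\Delta$.
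\end{proof}

Let $\alpha$ be the generator of $\C[\alpha]/(\alpha^{n+1})$, and put
\[
\varepsilon_k=(\hbar\alpha)^k\hbar^{-(n+1)\alpha},\qquad
\xi^{(k)}=\sum_{d\ge0}\frac{(\alpha+d)^k\,\hbar^{\,k-(n+1)(\alpha+d)}}{\Gamma(\alpha+d+1)^{n+1}} .
\]

\begin{lem}\label{l:frame}
For $0\le k\le n$ one has $\xi^{(k)}=\sum_{j=0}^nT_{jk}(\hbar)\varepsilon_j$, where the matrix $T$ is holomorphic and invertible on $\C^*\cup\{\infty\}$, and $T(\infty)=1$. There is a unique basis of cycles $\Delta_0,\dots,\Delta_n$ such that $\sum_j\alpha^j\langle e_k\rangle_{\Delta_j}=\xi^{(k)}$ for $0\le k\le n$.
\end{lem}

\begin{proof}
The $d$-th term of $\xi^{(k)}$ contributes to $T_{jk}$ a constant multiple of $\hbar^{k-j-(n+1)d}$. For $d\ge1$ the exponent is negative. For $d=0$ the constant is $0$ if $j<k$ and $1$ if $j=k$. Hence $T$ is a power series in $\hbar^{-1}$ with constant term $1$, and it is entire because of the Gamma factors.

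Termwise differentiation shows that the $\xi^{(k)}$ satisfy \eqref{ode}; here $\xi^{(n+1)}=\xi^{(0)}$ follows from $\alpha^{n+1}=0$ and a shift of $d$. So the coefficients of $1,\alpha,\dots,\alpha^n$ are $n+1$ solutions of \eqref{ode}. Their Wronskian is nonzero for large $\hbar$, hence for all $\hbar\ne0$, and so $T$ is invertible. The solutions given by the thimbles are also independent, since by \eqref{saddle} they have different rates of growth along a generic ray. Thus integration is a bijection from cycles to solutions of \eqref{ode}, which proves the last claim.
\end{proof}

The condition for $k=0$ implies the others by \eqref{ode}, and it is the one which defines the cycles $\Delta_j$ in \cite{B}. We now recall the remaining definitions of \cite[\S\S3--5]{B}. Fix a circle $S^1$ centred at $\hbar=0$ and put
\[
H=\bigoplus_{k=0}^nL^2(S^1)\,\varepsilon_k,\qquad
S_0=\overline{\operatorname{span}}\{\hbar^{-m}\varepsilon_k: m\ge1,\ 0\le k\le n\},\qquad
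\Omega_0=\xi^{(0)} .
\]
For $a\in\cO(X)[[t]]$ let
\[
[a]=\sum_{j=0}^n\alpha^j\int_{\Delta_j}e^{\hF/\hbar}a\,\omega\ \in H[[t]],
\]
where the integrand is expanded in powers of $t=(t_0,\dots,t_n)$ and integrated term by term. The \emph{variation of semi-infinite Hodge structure} $L(t)\subset H[[t]]$ is the closure, for coefficientwise convergence, of the $\C[\hbar][[t]]$-module generated by the $[a]$, $a\in\cO(X)$. The theorem is an identity between Taylor series, and we treat $t$ as a formal parameter; see Remark \ref{r:formal}.

Let $V=H^*(\CP^n,\C)$, and let $p_k\in V$ be the class of a linear subspace of codimension $k$. \emph{From now on we identify $p_k$ with $\xi^{(k)}$.} Multiplication by $T^{\pm1}$ preserves the functions on $S^1$ which have only negative Fourier modes. Therefore
\begin{equation}\label{split}
H=L^2(S^1,V)=L_0\oplus S_0,\quad\text{where}\quad L_0:=\overline{V[\hbar]},\quad S_0=\overline{\hbar^{-1}V[\hbar^{-1}]}.
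\end{equation}
Moreover $\Omega_0=p_0$, and $p_k\equiv\varepsilon_k$ modulo $S_0$ because $T(\infty)=1$. By Lemma \ref{l:parts},
\begin{equation}\label{initial}
[a]\in V[\hbar^{\pm1}][[t]],\qquad [a]|_{t=0}\in V[\hbar],
\end{equation}
and $\theta$ acts on $V[\hbar^{\pm1}]$ as
\begin{equation}\label{theta}
\theta=(n+1)P-\hbar(D+\mu).
\end{equation}
Here $Pp_k=p_{k+1}$ with $p_{n+1}=p_0$, $\mu p_k=kp_k$, and $D(\hbar^mp_k)=m\hbar^mp_k$.

\section{Quantum connection of $\CP^n$.}\label{s:qc}

Here we find the operator \eqref{theta} on the Gromov--Witten side. Write $\partial_i=\partial/\partial y_i$. The quantum product and the Euler field are
\[
p_i\circ p_j=\sum_kC_{ij}^kp_k,\quad C_{ij}^k=\partial_i\partial_j\partial_{n-k}\cF,\qquad
E=(n+1)\partial_1+\sum_i(1-i)y_i\partial_i .
\]
Let $C_i\in\End(V)[[y]]$ be the operator $p_i\circ{}$. Writing $E=\sum E_i\partial_i$, let $U=\sum E_iC_i$ be the operator of quantum multiplication by $E$. We use three basic facts \cite{KM,FP}.
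\begin{itemize}
\item[(Q1)] The product $\circ$ is commutative and associative, with unit $p_0$.
\item[(Q2)] $N(d;m_2,\dots,m_n)=0$ unless $\sum(a-1)m_a=(n+1)d+n-3$. By \eqref{pot} this gives $E(C_{ij}^k)=(i+j-k)C_{ij}^k$.
\item[(Q3)] $C_1|_{y=0}=P$. This is the computation of the small quantum ring.
\end{itemize}

Since $\partial_iC_j=\partial_jC_i$ and $[C_i,C_j]=0$, the system
\begin{equation}\label{Y}
\partial_iY=\hbar^{-1}YC_i,\qquad Y|_{y=0}=1
\end{equation}
is compatible. Its unique solution $Y$ is an invertible element of $\End(V)[\hbar^{-1}][[y]]$, and $Y=1+O(\hbar^{-1})$. The next lemma is the flatness of Dubrovin's connection \cite{D} in the direction of $\hbar$.

\begin{lem}\label{l:flat}
Put $\Theta=U-\hbar(D+\mu)$. Then $\theta=Y\Theta Y^{-1}$ as operators on $V[\hbar^{\pm1}][[y]]$.
\end{lem}

\begin{proof}
By (Q2), $E(C_i)=iC_i+[C_i,\mu]$. Hence
\begin{equation}\label{dU}
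\partial_iU=(1-i)C_i+E(C_i)=C_i+[C_i,\mu].
\end{equation}
As $[C_i,U]=0$, we get $[\partial_i+\hbar^{-1}C_i,\Theta]=\partial_iU-C_i-[C_i,\mu]=0$. By \eqref{Y}, conjugation by $Y$ takes $\partial_i+\hbar^{-1}C_i$ to $\partial_i$. So $Y\Theta Y^{-1}$, which is the sum of $-\hbar D$ and a matrix, commutes with every $\partial_i$ and does not depend on $y$. At $y=0$ it equals \eqref{theta}, by (Q3).
\end{proof}

\section{Evolution equation and mirror map.}\label{s:evol}

We now show that $Y$ carries $L_0$ to $L(t)$ after a suitable change of variables.

The substitution $s\mapsto g(s)$ is an automorphism of $\C[s][[t]]$, since it is the identity modulo $t$. So there is a unique $r\in\C[s][[t]]$ with $r(g(s))=g(s)-s$, and
\begin{equation}\label{r}
r(s)=\sum_{m=0}^nt_ms^m+O(t^2).
\end{equation}
Each Taylor coefficient of $r$ is a polynomial in $s$, so $r$ can be evaluated on any $\C[[t]]$-linear operator on $V[\hbar^{\pm1}][[t]]$.

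Let $\delta=\sum t_m\partial/\partial t_m$. Then $\delta\hF=\hF-f=r(\hF)$. Since $\theta[b]=[\hF b]$ for all $b\in\cO(X)[[t]]$, we obtain the evolution equation
\begin{equation}\label{evol}
\hbar\,\delta[a]=[r(\hF)a]=r(\theta)[a],\qquad a\in\cO(X).
\end{equation}

Define power series $y_0(t),\dots,y_n(t)$ by
\begin{equation}\label{mirror}
\sum_i(\delta y_i)\,p_i=r\bigl(U(y)\bigr)p_0,\qquad y(0)=0 .
\end{equation}
The operator $\delta$ multiplies terms of degree $d$ by $d$. As $r$ vanishes at $t=0$, the terms of degree $d$ on the right involve only terms of $y(t)$ of degree less than $d$. So \eqref{mirror} has exactly one solution. By \eqref{r} and (Q3),
\[
y_m=(n+1)^mt_m+O(t^2).
\]
Thus $y(t)$ is an invertible change of variables, and we use it to identify $\C[[y]]$ with $\C[[t]]$.

\begin{prop}\label{p:key}
The $\C[\hbar][[t]]$-module generated by the integrals $[a]$, $a\in\cO(X)$, equals $Y\cdot V[\hbar][[t]]$. It is free with basis $[1],[f],\dots,[f^n]$.
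\end{prop}

\begin{proof}
By (Q1), $r(U)$ is the operator of quantum multiplication by $r(U)p_0$. So \eqref{mirror} gives $\sum(\delta y_i)C_i=r(U)$, and \eqref{Y} gives $\hbar\,\delta Y=Yr(U)$. Write $[a]=Yv$ with $v\in V[\hbar^{\pm1}][[t]]$. By Lemma \ref{l:flat}, equation \eqref{evol} becomes
\begin{equation}\label{regular}
\delta v=Kv,\qquad K=\hbar^{-1}\bigl(r(\Theta)-r(U)\bigr).
\end{equation}

Let $Q=V[\hbar][[t]]$. The operators $U$ and $\Theta=U-\hbar(D+\mu)$ preserve $Q$ and $\hbar Q$, and they agree on $Q/\hbar Q$. The same then holds for $r(U)$ and $r(\Theta)$. Hence $KQ\subset Q$.

Let $v_d$ be the part of $v$ of degree $d$ in $t$. We have $v_0\in Q$ by \eqref{initial}. Since $K$ vanishes at $t=0$, equation \eqref{regular} says that $d\cdot v_d$ is the part of degree $d$ of $K(v_0+\dots+v_{d-1})$. By induction every $v_d$ lies in $Q$, so $[a]\in YQ$.

Finally, let $0\le k\le n$. At $t=0$ the element $Y^{-1}[f^k]$ equals $\theta^kp_0$. By \eqref{theta}, this is $(n+1)^kp_k$ plus a $\C[\hbar]$-combination of $p_0,\dots,p_{k-1}$. So the elements $Y^{-1}[f^k]$ form a basis of $Q$ modulo $t$, and hence a basis of $Q$.
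\end{proof}

\section{Periods and rational Gromov--Witten invariants.}\label{s:main}

It remains to identify the normalized period.

\begin{thm}[Barannikov]\label{th:main}
The intersection $L(t)\cap(\Omega_0+S_0[[t]])$ consists of one element $\Psi$, which is a $\C[\hbar][[t]]$-linear combination of $[1],\dots,[f^n]$. The series $y_k(t)$ defined by
\begin{equation}\label{coords}
\Psi\equiv\Omega_0+\hbar^{-1}\sum_{k=0}^ny_k(t)\,\varepsilon_k\pmod{\hbar^{-1}S_0[[t]]}
\end{equation}
form a system of coordinates. There are unique $A_{ij}^k\in\C[[y]]$ such that $\partial_i\partial_j\Psi=\hbar^{-1}\sum_kA_{ij}^k\partial_k\Psi$, and
\[
A_{ij}^{n-k}=\partial_i\partial_j\partial_k\cF\qquad\text{for all }i,j,k .
\]
In other words, the potential $\Phi^{S_0}$ of the mirror, defined up to terms of degree $\le2$ by $\partial_i\partial_j\partial_k\Phi^{S_0}=A_{ij}^{n-k}$, exists and equals $\cF$.
\end{thm}

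\begin{proof}
The operators $Y^{\pm1}$ are continuous on $H[[t]]$, so Proposition \ref{p:key} gives $L(t)=Y\cdot L_0[[t]]$. They have the form $1+O(\hbar^{-1})$, so they preserve $p_0+S_0[[t]]$. By \eqref{split},
\[
L(t)\cap\bigl(p_0+S_0[[t]]\bigr)=Y\Bigl(L_0[[t]]\cap\bigl(p_0+S_0[[t]]\bigr)\Bigr)=\{Yp_0\}.
\]
Thus $\Psi=Yp_0$, which is a combination of the $[f^k]$ by Proposition \ref{p:key}.

In the coordinates \eqref{mirror}, equation \eqref{Y} gives
\[
\hbar\,\partial_k\Psi=Yp_k=p_k+O(\hbar^{-1}).
\]
So the $\partial_k\Psi$ are linearly independent over $\C[[y]]$, and $\Psi=p_0+\hbar^{-1}\sum y_kp_k+O(\hbar^{-2})$. Since $p_k\equiv\varepsilon_k$ modulo $S_0$, the series in \eqref{coords} are the coordinates \eqref{mirror}. One more differentiation gives
\[
\hbar\,\partial_i\partial_j\Psi=\hbar^{-1}Y(p_i\circ p_j)=\sum_kC_{ij}^k\,\partial_k\Psi ,
\]
which is \eqref{main}.
\end{proof}

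The proof did not use the unit, the Euler field or the metric of the mirror. For completeness we check that they too agree with those of $\CP^n$. We have $\hbar\,\partial_0\Psi=\Psi$ and $\theta\Psi=Y\Theta p_0=\hbar E(\Psi)$. These equations characterize the unit and the Euler field in \cite{B}, where $E$ has the opposite sign. The metric is defined there by the pairing $G$ between the fibres at $\hbar$ and $-\hbar$ which is dual to the intersection of cycles.

\begin{prop}
$G(\partial_i\Psi,\partial_j\Psi)=-c\,\hbar^{n-2}\eta_{ij}$, where $\eta$ is the matrix of the Poincar\'e pairing in the basis $p_k$, and $c\neq0$ is a constant.
\end{prop}

\begin{proof}
Let $\Delta^-_\zeta$ be the thimbles at $-\hbar_0$, oriented so as to be dual to the $\Delta^+_\zeta$. Put $Z^\pm_{\zeta k}=\int_{\Delta_\zeta^\pm}e^{\pm f/\hbar}e_k\,\omega$, so that $G(p_i,p_j)=\sum_\zeta Z^+_{\zeta i}Z^-_{\zeta j}$. By \eqref{ode}, the sum
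\[
M_{\zeta\zeta'}=\hbar^{-n}\sum_{k=0}^nZ^+_{\zeta k}Z^-_{\zeta',n-k}
\]
does not depend on $\hbar$. We evaluate it by \eqref{saddle}. If $\zeta\ne\zeta'$, then $e^{(n+1)(\zeta-\zeta')/\hbar}$ decays as $\hbar\to0$ along some ray with $\re(\hbar/\hbar_0)>0$, because $\hbar_0$ is generic. So $M_{\zeta\zeta'}=0$. If $\zeta=\zeta'$, the product of the two Gaussian integrals is $c\,\hbar^n$, with $c\ne0$ independent of $\zeta$, divided by the Hessian of $f$ in the coordinates $\log x_1,\dots,\log x_n$. At the critical point both this Hessian and $\sum_ke_ke_{n-k}$ equal $(n+1)\zeta^n$. So $M_{\zeta\zeta}=c$.

Thus $Z^+\eta\,(Z^-)^{\top}=c\,\hbar^n$, and since $\eta^2=1$ we get $G(p_i,p_j)=c\,\hbar^n\eta_{ij}$. The $C_i$ are self-adjoint for $\eta$, so $Y(\hbar)Y(-\hbar)^*$ is independent of $y$ by \eqref{Y}, and equals $1$. The claim now follows from $\partial_i\Psi=\hbar^{-1}Yp_i$.
\end{proof}

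\begin{rem}\label{r:formal}
For $n\ge2$ the series $[a]$ have to be read formally, as is done in \cite[\S1]{Gr}, although their convergence is asserted in \cite[\S3]{B}. Indeed, let $\phi(u)$ be the coefficient of $\alpha$ in $\xi^{(0)}$, as a function of $u=\hbar^{-1}$. Its only finite singularity is a logarithmic one at $u=0$. So for $u\ne0$ the series $\phi(u+w)+\phi(u-w)=2\sum_l\phi^{(2l)}(u)w^{2l}/(2l)!$ has finite radius of convergence. The coefficient of $\alpha t_2^l$ in $[1]$ is $u^l\phi^{(2l)}(u)/l!$, so $[1]$ has radius of convergence zero in $t_2$. This does not affect \cite[Theorem 5.7]{B}, which concerns only Taylor coefficients.
\end{rem}

\begin{rem}
Equation \eqref{mirror} also yields the familiar description of the mirror map by critical values. At $t=0$ the operator $U$ has the simple eigenvalues $(n+1)\zeta$, so it is diagonalizable over $\C[[t]]$, with eigenvalues $\lambda_\zeta$. By \eqref{dU}, $\delta U=r(U)+[r(U),\mu]$. Taking diagonal entries in an eigenbasis gives $\delta\lambda_\zeta=r(\lambda_\zeta)$. The critical value $g((n+1)\zeta)$ of $\hF$ satisfies the same recursion with the same initial term, so $\lambda_\zeta=g((n+1)\zeta)$. Thus $g$ is the interpolation polynomial taking the eigenvalues of $U(0)$ to those of $U(y)$. In particular, convergence of $\cF$ near $y=0$ implies convergence of the mirror map.
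\end{rem}

\end{document}
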